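\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\title{Optimal Field Size of Partial MDS (PMDS) and Sector-Disk (SD) Codes with Two Global Parity Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partial MDS (PMDS) and Sector-Disk (SD) codes protect an $r\times n$ array with $m$ parities in each row and a few global parities. For two global parities, the smallest possible field size has been known only up to a constant factor, and for PMDS codes over binary fields even its order was open. We prove that a PMDS code over a field of size $q$ and characteristic at least five satisfies $rn\leq q+1$, whatever the value of $m$. An explicit construction attains this bound whenever $n$ divides $q+1$. The same construction gives PMDS codes over binary fields of size less than $4rn$. For SD codes with $n$ and $m$ fixed, we show in every characteristic that the largest number of rows is $(1+o(1))\,q\,A(n,4,m+1)/\binom{n}{m+1}$, where $A(n,4,w)$ is the size of an optimal binary constant-weight code of distance four.
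\end{abstract}

\section{Introduction}
\label{intro}

Let data be stored in an array with $r$ rows and $n$ columns over $GF(q)$. Each row has $m$ parity symbols of its own, and two more parity symbols are shared by the whole array. If the columns are disks, one wants to survive the loss of $m$ disks and of two further sectors. A stronger requirement, introduced in~\cite{bhh}, lets the $m$ lost positions vary from row to row. Throughout the paper, $r\geq 2$ and $1\leq m\leq n-2$.

\begin{defin}
Let $\C$ be a linear $[rn,r(n-m)-2]$ code of $r\times n$ arrays, such that for each $i$ the $i$th rows of the codewords lie in an $[n,n-m]$ MDS code.
\begin{enumerate}
\item $\C$ is an $(m;2)$ \emph{PMDS code} if it corrects any $m$ erasures in every row together with any two additional erasures.
\item $\C$ is an $(m;2)$ \emph{SD code} if it corrects the erasure of any $m$ columns together with any two additional erasures.
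\end{enumerate}
\end{defin}

We usually drop the label $(m;2)$. PMDS codes are also called maximally recoverable local reconstruction codes.

Blaum, Plank, Schwartz and Yaakobi~\cite{bpsy} constructed, over binary fields, SD codes for $q>rn$ and PMDS codes for $q>r((m+1)(n-m-1)+1)$. Gopi, Guruswami and Yekhanin~\cite{ggy} used multiplicative subgroups to obtain PMDS codes with $q=O(rn)$; see also~\cite{bk}. Over binary fields they obtained $q=(rn)^{1+o(1)}$, and they asked whether $O(rn)$ is possible. Their lower bound is about $(r-1)(n-m)$, and the recent survey~\cite{bg} records the optimal field size as $\Theta(rn)$. Cai and Schwartz~\cite{cs} proved the sharp bound $q\geq rn-1$ in the case $m=n-2$.

Our results are the following.
\begin{itemize}
\item PMDS codes exist whenever $q-1$, $q$ or $q+1$ has a divisor $d\geq n$ with $rd\leq q+1$ (Theorem~\ref{thconstr}). In particular, a binary field of size less than $4rn$ always suffices, which answers the question above.
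\item In characteristic at least five, every PMDS code satisfies $q\geq rn-1$ (Theorem~\ref{thPMDS}). So the smallest such field has size exactly $rn-1$ if this number is a power of a prime $p\geq5$. It has size $(1+o(1))rn$ in general (Corollary~\ref{corPMDS}).
\item For fixed $n$ and $m$, the largest number of rows of an SD code is determined asymptotically over all fields (Theorem~\ref{thSD}). For many $n$ and $m$ it exceeds the PMDS bound by a constant factor.
\end{itemize}

The bound $q\geq rn-1$ is the main result. We also prove it in characteristic three when $n\geq 7m/2$, and we show that it can fail in characteristic two. The next section gives the construction. Section~\ref{secdir} contains the key estimate, and Section~\ref{secmain} derives the theorems on SD and PMDS codes.

\section{Code Construction}
\label{secconstr}

A code $\C$ as in the definition has codimension two in a direct sum of $r$ MDS codes. Hence it has a parity-check matrix
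\begin{equation}
\label{PC}
\left(\begin{array}{c|c|c|c}
H_1&0&\cdots&0\\ \hline
0&H_2&\cdots&0\\ \hline
\vdots&\vdots&\ddots&\vdots\\ \hline
0&0&\cdots&H_r\\ \hline
G_1&G_2&\cdots&G_r
\end{array}\right),
\end{equation}
where $G_i$ is a $2\times n$ matrix and $H_i$ is an $m\times n$ matrix in which any $m$ columns are independent.

The letters $S$ and $S'$ will always denote $(m+1)$-subsets of $\{1,\ldots,n\}$. Up to a scalar, $\ker H_i$ contains a unique nonzero vector $c_i^S$ that vanishes outside $S$, and its support is all of $S$. If $G_ic_i^S\neq0$, this vector defines one of the $q+1$ points of the projective line over $GF(q)$. We call that point the \emph{direction} $\delta_i(S)$.

We now specify our matrices. Suppose that $d\geq n$ divides one of $q-1$, $q$, $q+1$, and that $rd\leq q+1$. In the three cases let $Q(X)$ be, respectively, $X^2-X$, $X^2$, or an irreducible quadratic. Let
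\[
R=GF(q)[X]/(Q(X)),\qquad \Gamma=R^*/GF(q)^*,
\]
and let $\omega$ be the class of $X$ in $R$. The abelian group $\Gamma$ has order $q-1$, $q$ or $q+1$, respectively, so it has a subgroup $\Gamma_0$ of order $d$. Since $d\geq3$, the index of $\Gamma_0$ is $\lfloor (q+1)/d\rfloor\geq r$. Choose $\gamma_1,\ldots,\gamma_r\in R^*$ representing distinct cosets of $\Gamma_0$.

Every element of $\Gamma$ other than the identity is represented by $\omega-x$ for a unique $x\in GF(q)$. We can therefore choose distinct $x_1,\ldots,x_n\in GF(q)$ such that all the $\omega-x_j$ are units and lie in the same nontrivial coset of $\Gamma_0$. Write elements of $R$ as columns of length two in the basis $1,\omega$. Let $\C(r,n,m;d)$ be the code given by~(\ref{PC}) with
\begin{equation}
\label{HG}
H_i=\begin{pmatrix}
1&\cdots&1\\ x_1&\cdots&x_n\\ \vdots&&\vdots\\ x_1^{m-1}&\cdots&x_n^{m-1}
\end{pmatrix},
\qquad
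G_i=\left(\frac{\gamma_i}{\omega-x_1}\ \ \cdots\ \ \frac{\gamma_i}{\omega-x_n}\right).
\end{equation}

\begin{ex}
Let $q=7$, $r=2$, $n=d=4$ and $m=1$. Take $Q(X)=X^2+1$, $(x_1,\ldots,x_4)=(2,3,4,5)$, $\gamma_1=1$ and $\gamma_2=2+\omega$. The code has length $q+1$ and parity-check matrix
\[
\left(\begin{array}{cccc|cccc}
1&1&1&1&0&0&0&0\\ \hline
0&0&0&0&1&1&1&1\\ \hline
1&6&1&6&5&3&0&1\\
4&2&2&4&2&3&5&0
\end{array}\right).
\]
The directions of row $i$ are the slopes of the differences of two columns of $G_i$. They are $0,1,6,\infty$ for the first row and $2,3,4,5$ for the second.
\end{ex}

The following lemma expresses both properties in terms of directions. For PMDS codes this point of view appears in~\cite{ggy}.

\begin{lemma}
\label{ldir}
The matrix~(\ref{PC}) defines an SD code if and only if all the vectors $G_ic_i^S$ are nonzero and
\begin{equation}
\label{SDcond}
\delta_i(S)\neq\delta_j(S')\quad\text{whenever $(i,S)\neq(j,S')$ and $|S\cap S'|\geq m$.}
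\end{equation}
It defines a PMDS code if and only if, in addition, different rows have disjoint sets of directions.
\end{lemma}

\begin{IEEEproof}
A row with at most $m$ erasures is corrected by its own code, so two kinds of pattern remain. In the first, a single row $i=j$ has $m+2$ erasures, in positions $S\cup S'$ with $|S\cap S'|=m$. In the second, rows $i\neq j$ have erasures in positions $S$ and $S'$. Here the SD property concerns the pairs with $|S\cap S'|\geq m$, and the PMDS property concerns all pairs.

In both cases, the arrays that are supported on the erasures and satisfy the row checks form a space of dimension two. It is spanned by $c_i^S$ placed in row $i$ and $c_j^{S'}$ placed in row $j$. The pattern is therefore correctable if and only if $G_ic_i^S$ and $G_jc_j^{S'}$ are independent. Their independence also shows that~(\ref{PC}) has full rank.
\end{IEEEproof}

\section{The Number of Directions of a Row}
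\label{secdir}

In this section we study a single row and omit its index.

\begin{theo}
\label{thdir}
Let $H$ be an $m\times n$ matrix and $G$ a $2\times n$ matrix over a field $\F$ of characteristic $p$. Assume that any $m$ columns of $H$ are independent, and that any $m+2$ columns of $M=\binom{H}{G}$ are independent. If $p\geq5$, or if $p=3$ and $n\geq\frac72\min(m,n-m-2)$, then $\delta(S)$ takes at least $n$ values.
\end{theo}

Extending the field does not change the directions, so we take $\F$ to be infinite. We first show that a row with fewer than $n$ directions gives a solution of a certain linear system, with some specified entries nonzero. We then show that the system forces these entries to vanish.

For $\alpha\in\N^n$ put $|\alpha|=\sum_j\alpha_j$. We write $\one_S$ for the indicator vector of $S$, $\one_j$ for the $j$th unit vector, and $\one$ for the all-ones vector. Monomials are written as $u^\alpha=\prod_ju_j^{\alpha_j}$, with $0^0=1$. For $i\geq0$, let
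\[
\E_i=\{e\in\{0,\ldots,p-1\}^n:\ |e|=2m+1+i\},
\qquad
Z(e)=\{z\in\ker M:\ \supp z\subseteq\supp e\}.
\]

\begin{lemma}
\label{lres}
Assume that $\delta(S)$ takes at most $n-1$ values. Then there are elements $Y(e,\alpha)\in\F$, for $e\in\E_0$ and $\alpha\in\N^n$ with $|\alpha|=m+1$, such that:
\begin{enumerate}
\item[(a)] $Y(e,\alpha)=0$ if $\alpha_j>e_j$ for some $j$;
\item[(b)] $\sum_{j=1}^nY(e,\beta+\one_j)=0$ for $e\in\E_0$ and $|\beta|=m$;
\item[(c)] $\sum_{j\in\supp e}z_jY(e-\one_j,\alpha)=0$ for $e\in\E_1$ and $z\in Z(e)$;
\item[(d)] $Y(\one_E,\one_S)\neq0$ whenever $S\subseteq E$ and $|E|=2m+1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $h_1,\ldots,h_n$ be the columns of $H$, and let $a$ and $b$ be the rows of $G$. Multiplying $G$ on the left by an invertible matrix changes neither $\ker M$ nor the number of directions. As $\F$ is infinite, we may thus assume that $a\cdot c^S\neq0$ for all $S$. Scale $c^S$ so that $a\cdot c^S=1$, and put $\lambda_S=-b\cdot c^S$. By hypothesis there is a polynomial $f(t)$ of degree $n-1$, with simple roots, that vanishes at every $\lambda_S$.

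On $\F^{m+1}$, with coordinates $\eta\in\F^m$ and $t$, define the affine functions $L_j=h_j\cdot\eta+a_jt+b_j$. They satisfy
\begin{equation}
\label{circ}
\sum_{j=1}^nc^S_jL_j=t-\lambda_S .
\end{equation}
For an $m$-set $T$, let $\Delta_T$ be the determinant of the columns $h_j$, $j\in T$. Let $\Delta_S$ be the determinant of the columns $\binom{h_j}{a_j}$, $j\in S$. It is nonzero because $a\cdot c^S\neq0$. Cramer's rule gives
\begin{equation}
\label{cramer}
c^S_x=\pm\Delta_{S\setminus\{x\}}/\Delta_S\qquad(x\in S).
\end{equation}

The functions $L_j$, $j\in S$, are affine coordinates on $\F^{m+1}$. Let $X_S$ be their common zero. At $X_S$ we have $t=\lambda_S$. No other $L_j$ vanishes there, since any $m+2$ columns of $M$ are independent.

Let $\varphi=g/L^\nu$, where $g$ is a polynomial and $\nu\in\N^n$, and put $\deg\varphi=\deg g-|\nu|$. Expand $\varphi$ at $X_S$ as a Laurent series in the coordinates $L_j$, $j\in S$, and let $\Res_S\varphi$ be the coefficient of $\prod_{j\in S}L_j^{-1}$. Put
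\[
w_S=\Big(\Delta_S^2\prod_{j\in S}c_j^S\Big)^{-1}.
\]
We claim that
\begin{equation}
\label{resid}
\sum_Sw_S\,(c^S)^\beta\,\Res_S\varphi=0\qquad\text{if $|\beta|=m$ and $\deg\varphi\leq-(m+2)$.}
\end{equation}

First let $\beta=\one_T$ for an $m$-set $T$. Only the sets $S=T\cup\{x\}$ contribute. For these, (\ref{cramer}) gives $w_S(c^S)^\beta=c^S_x/\Delta_T^2$. Use $t$ and $\tau_j=L_j$, $j\in T$, as coordinates. By~(\ref{circ}),
\[
L_x=\frac{t-t_x}{c_x^S},\qquad\text{where } t_x=\lambda_S+\sum_{j\in T}c_j^S\tau_j .
\]
The constants $\lambda_S$ occurring here are distinct, because the points $X_S$ are distinct points of the line $\tau=0$.

Regard $\varphi$ as a rational function of $t$ over $\F(\tau)$. Its finite poles are among the $t_x$. The residue of $\varphi\,dt$ at $t_x$ is $c_x^S$ times the coefficient of $L_x^{-1}$ in $\varphi$. So, when this residue is expanded at $\tau=0$, the coefficient of $\prod_{j\in T}\tau_j^{-1}$ is $c_x^S\Res_S\varphi$. The sum of the residues is the coefficient of $t^{-1}$ in the expansion of $\varphi$ at $t=\infty$, which is obtained from $1/L_x=c_x^S\sum_{l\geq0}t_x^l\,t^{-l-1}$. All monomials of that expansion have total degree at most $-(m+2)$ in $\tau$ and $t$. Hence $t^{-1}\prod_{j\in T}\tau_j^{-1}$ does not occur, and $\sum_{x\notin T}c_x^S\Res_S\varphi=0$. This is~(\ref{resid}) for $\beta=\one_T$.

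Next suppose that $\beta_j\geq2$ for some $j$, and take an $m$-set $T\supseteq\supp\beta$. For $u\in\ker H$, the coordinate $u_j$ is a fixed linear combination of the coordinates outside $T$. Substituting this for one factor $u_j$ writes $u^\beta$, on $\ker H$, as a combination of monomials of degree $m$ with larger support. By repeating this step we reach squarefree monomials. Since all $c^S$ lie in $\ker H$, the claim follows.

Now define
\[
Y(e,\alpha)=\sum_Sw_S\,(c^S)^\alpha\,\Res_S\Big(L^{\alpha-e-\one}\,\frac{f(t)}{t-\lambda_S}\Big).
\]
Each $f(t)/(t-\lambda_S)$ is a polynomial, so the residues are defined.

If $\alpha_j>e_j$, then $(c^S)^\alpha=0$ unless $j\in S$. For $j\in S$ the residue vanishes, because the exponent of $L_j$ is nonnegative. This proves~(a). By~(\ref{circ}), the sum in~(b) is the left side of~(\ref{resid}) with $\varphi=f(t)L^{\beta-e-\one}$. The degree of this function is $(n-1)+m-(2m+1)-n=-(m+2)$, so~(b) holds. Property~(c) follows from $\sum_jz_jL_j=0$. In~(d) only the set $S$ itself contributes, and with $e=\one_E$ we get
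\[
Y(\one_E,\one_S)=\Delta_S^{-2}\,f'(\lambda_S)\prod_{j\notin S}L_j(X_S)^{-e_j-1}\neq0 .
\]
\end{IEEEproof}

To analyze (a) and (b), we use the graded algebras
\[
V(e)=\F[v_1,\ldots,v_n]/(v_1^{e_1+1},\ldots,v_n^{e_n+1}),\qquad e\in\{0,\ldots,p-1\}^n,
\]
and the element $\ell=v_1+\cdots+v_n$. The top degree of $V(e)$ is $|e|$, and $\ell^p=\sum_jv_j^p=0$. The next lemma is a known fact about inclusion maps in characteristic $p$ (see~\cite{ms}). We include a proof.

\begin{lemma}
\label{lstring}
Let $x\in V(e)$ be homogeneous of degree $l$, and let $\ell^\epsilon x=0$, where $1\leq\epsilon\leq p-1$. If $2l-|e|\geq1$, then $x\in\ell V(e)$. If $2l-|e|\geq p-1$, then $x\in\ell^{p-\epsilon}V(e)$.
\end{lemma}

\begin{IEEEproof}
For $k<p$, the map $v\mapsto y_1+\cdots+y_k$ identifies $\F[v]/(v^{k+1})$ with the symmetric elements of $\F[y_1,\ldots,y_k]/(y_1^2,\ldots,y_k^2)$. Averaging over the permutations is a projection onto this subalgebra, and it commutes with multiplication by $v$. Applying this to each variable, we see that it suffices to treat the algebra with $N=|e|$ variables of square zero.

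A \emph{string} of length $k$ is a sequence $g,\ell g,\ldots,\ell^{k-1}g$ with $g$ homogeneous and $\ell^kg=0$. We claim that the algebra has a basis made of strings, each of which either has length $p$, or has length less than $p$ and degrees symmetric about $N/2$. This is clear for $N=0$. Adjoin a variable $y$ with $y^2=0$, and put $\ell'=\ell+y$. A string of length $p$ starting at $g$ gives two strings of length $p$, starting at $g$ and at $yg$. For a string of length $k<p$, put $g'=\ell g-(k-1)yg$. For $j\geq1$,
\[
\ell'^{\,j}g=\ell^jg+j\,y\ell^{j-1}g,\qquad
\ell'^{\,j-1}g'=\ell^jg+(j-k)\,y\ell^{j-1}g .
\]
Since $k\neq0$ in $\F$, the elements $g$ and $g'$ start strings of lengths $k+1$ and $k-1$ that together form a basis of the span of the $\ell^jg$ and the $y\ell^jg$. Both strings are symmetric about $(N+1)/2$. This proves the claim.

Expand $x$ in this basis. Each of its components is killed by $\ell^\epsilon$, so a component in a string of length $p$ is a multiple of $\ell^{p-\epsilon}$. A shorter string starts in degree at most $N/2$ and ends in degree at most $(N+p-2)/2$. A component in such a string is thus a multiple of $\ell$ if $2l-N\geq1$, and is zero if $2l-N\geq p-1$.
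\end{IEEEproof}

To bring in (c), form the spaces
\[
K_i=\bigoplus_{e\in\E_i}\ \textstyle\bigwedge^iZ(e)\otimes V(e)\qquad(i\geq0),
\]
with $K_{-1}=0$. They are graded by the degree in $v$, and $\ell$ acts on the second factor. Let $\iota_j$ denote contraction with the $j$th coordinate functional. It maps $\bigwedge^iZ(e)$ into the $(i-1)$st exterior power of $\{z\in Z(e):z_j=0\}$, and for $j\in\supp e$ this subspace lies in $Z(e-\one_j)$. Define $\partial:K_i\to K_{i-1}$ on the summand $e$ by
\[
\partial(\zeta\otimes x)=\sum_{j\in\supp e}\iota_j\zeta\otimes x^{(j)},
\]
where $x^{(j)}$ is the image of $x$ in the quotient $V(e-\one_j)$. Contractions anticommute and have square zero, so $\partial^2=0$. Also, $\partial$ preserves degrees and commutes with $\ell$.

Let $K_i^+$ be the span of the terms $\zeta\otimes v^\alpha$ with $|\supp\alpha|\geq m+2$. These spaces form a subcomplex that is closed under multiplication by $\ell$.

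\begin{lemma}
\label{lexact}
If $i\geq0$ and $(p-1)(n-m-2-i)\geq m$, then every $x\in K_i^+$ with $\partial x=0$ lies in $\partial K_{i+1}^+$.
\end{lemma}

\begin{IEEEproof}
The map $\partial$ does not change the monomial $v^\alpha$, so we may fix $\alpha$. The summands that contain $v^\alpha$ are those with $e\geq\alpha$. Choose $J\subseteq\supp\alpha$ with $|J|=m+2$. For $j\notin J$, let $z^j\in\ker M$ be the vector supported on $J\cup\{j\}$ whose $j$th coordinate is $1$. For $e\geq\alpha$, the $z^j$ with $j\in\supp e\setminus J$ form a basis of $Z(e)$. So the part of $K_i^+$ that belongs to $\alpha$ has a basis indexed by the pairs $(e,I)$ with
\[
\alpha\leq e\leq(p-1)\one,\qquad I\subseteq\supp e\setminus J,\qquad |I|=i,\qquad |e|-|I|=2m+1 .
\]

Filter this complex by $\sum_{j\in J}e_j$. The terms of $\partial$ with $j\in J$ lower this sum. The remaining terms give the differential of the associated graded complex,
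\[
(e,I)\longmapsto\sum_{j\in I,\ e_j>\alpha_j}\pm\,(e-\one_j,\ I\setminus\{j\}),
\]
with the usual exterior signs. The filtration is finite, so it suffices to show that this graded complex is exact at position $i$.

Fix $e_j$ for $j\in J$, and for the moment drop the condition $|e|-|I|=2m+1$. The result is a tensor product, over $j\notin J$, of complexes with two terms. The $j$th factor has basis elements $(k,\emptyset)$, for $\alpha_j\leq k\leq p-1$, in position $0$. It has basis elements $(k,\{j\})$, for $\max(\alpha_j,1)\leq k\leq p-1$, in position $1$. Its differential sends $(k,\{j\})$ to $(k-1,\emptyset)$ if $k>\alpha_j$, and to zero otherwise. Its homology is therefore spanned by $(p-1,\emptyset)$ and, if $\alpha_j\geq1$, by $(\alpha_j,\{j\})$.

By the K\"unneth formula, the homology of the product at position $i$ is spanned by pairs $(e,I)$ with $e_j=p-1$ for all $j\notin J\cup I$. As $e_j\geq1$ on $J\cup I$, such a pair has
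\[
|e|-|I|\geq(m+2)+(p-1)(n-m-2-i)\geq2m+2 .
\]
The differential preserves $|e|-|I|$. Hence the direct summand with $|e|-|I|=2m+1$ is exact at position $i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thdir}]
We first reduce to $n\geq2m+2$. Let $U\subset U'$ be the row spaces of $H$ and $M$. They are MDS codes of dimensions $m$ and $m+2$. The codes strictly between them are the codes $U_P$ spanned by $U$ and $\rho G$, where $P$ is a point of the projective line and $\rho$ is a nonzero row vector annihilating $P$. The code $U_P$ fails to be MDS exactly when its dual has a nonzero word of weight at most $m+1$. Such a word must be a multiple of some $c^S$, and $c^S$ is orthogonal to $U_P$ exactly when $\delta(S)=P$. So the number of directions is the number of non-MDS codes between $U$ and $U'$.

This number is unchanged when all the codes are replaced by their duals, which replaces $m$ by $n-m-2$. If $m=n-2$, any two of the $n$ vectors $c^S$ span $\ker H$, on which $G$ is injective, and so there are $n$ directions. In all other cases we may assume that $1\leq m\leq n-m-2$.

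Put $k=\lfloor(m-1)/(p-2)\rfloor$. Then
\begin{equation}
\label{range}
(p-1)(n-m-2-2k)\geq m .
\end{equation}
Indeed, for $p\geq5$ the left side is at least $4\big(m-\frac23(m-1)\big)>m$. For $p=3$ it equals $2(n-3m)$, and $n\geq7m/2$. So Lemma~\ref{lexact} applies for $0\leq i\leq2k$.

Suppose that there are at most $n-1$ directions, and take $Y$ from Lemma~\ref{lres}. By~(a), sending $v^\alpha\in V(e)$ to $Y(e,\alpha)$ defines a linear functional on the part of $K_0$ of degree $m+1$. By~(b) and~(c), it vanishes on the elements of $\ell K_0+\partial K_1$ of that degree. Choose $S\subseteq E$ with $|E|=2m+1$, and let
\[
x_0=\prod_{j\in S}v_j\in V(\one_E)\subseteq K_0 .
\]
By~(d), the functional does not vanish at $x_0$. We will reach a contradiction by showing that $x_0\in\ell K_0+\partial K_1$. All elements below are taken to be homogeneous.

Let $\epsilon_i=1$ for even $i$ and $\epsilon_i=p-1$ for odd $i$. We construct $x_i\in K_i^+$, for $1\leq i\leq2k+1$, such that
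\begin{equation}
\label{up}
\ell^{\epsilon_i}x_i=\partial x_{i+1}
\end{equation}
for $0\leq i\leq 2k$. The variables have square zero in $V(\one_E)$, so $\ell x_0\in K_0^+$, and Lemma~\ref{lexact} gives $x_1$. For $1\leq i\leq2k$ we have $\partial(\ell^{\epsilon_i}x_i)=\ell^px_{i-1}=0$, and the same lemma gives $x_{i+1}$. The degree $l_i$ of $x_i$ is given by
\[
l_{2j}=m+1+jp,\qquad l_{2j+1}=m+2+jp .
\]
Since $(k+1)(p-2)\geq m$, the element $\ell^{p-1}x_{2k+1}$ has degree $m+1+(k+1)p\geq2m+2k+3$. This exceeds the top degree $2m+2k+2$ of $K_{2k+1}$. Hence~(\ref{up}) also holds for $i=2k+1$, with $x_{2k+2}=0$.

Now we go back down. Starting from $y_{2k+2}=y_{2k+3}=0$, we find $y_i\in K_i$ such that
\begin{equation}
\label{down}
x_i=\ell^{\epsilon_{i-1}}y_i+\partial y_{i+1}\qquad(1\leq i\leq2k+2).
\end{equation}
Let $0\leq i\leq 2k+1$, and assume that~(\ref{down}) holds for $i+1$. By~(\ref{up}),
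\[
\ell^{\epsilon_i}(x_i-\partial y_{i+1})=\partial(x_{i+1}-\ell^{\epsilon_i}y_{i+1})=\partial^2y_{i+2}=0 .
\]
The space $K_i$ is a direct sum of copies of the $V(e)$ with $|e|=2m+1+i$, and
\[
2l_i-|e|=\begin{cases}1+i(p-1)&\text{for even $i$,}\\ 2+(i-1)(p-1)&\text{for odd $i$.}\end{cases}
\]
For $i\geq2$ this is at least $p-1$. Lemma~\ref{lstring} then shows that $x_i-\partial y_{i+1}$ is a multiple of $\ell^{p-\epsilon_i}=\ell^{\epsilon_{i-1}}$, which is~(\ref{down}). For $i=1$ and $i=0$ it is positive, and Lemma~\ref{lstring} shows that $x_i-\partial y_{i+1}$ is a multiple of $\ell$. For $i=1$ this is again~(\ref{down}). For $i=0$ it says that $x_0\in\ell K_0+\partial K_1$, the desired contradiction.
\end{IEEEproof}

\section{Optimal SD and PMDS Codes}
\label{secmain}

We treat SD codes first. Let $A(n,4,m+1)$ be the largest size of a binary code of length $n$, distance four and constant weight $m+1$. Equivalently, it is the largest number of $(m+1)$-sets any two of which share fewer than $m$ points. Put
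\[
\chi=\binom{n}{m+1}\Big/A(n,4,m+1).
\]
In such a family, an $m$-set lies in at most one member, and an $(m+2)$-set contains at most one member. Counting gives
\begin{equation}
\label{chi}
\chi\geq\max(n-m,\ m+2).
\end{equation}

\begin{theo}
\label{thSD}
Every SD code over $GF(q)$ satisfies $r\chi\leq q+1$. Conversely, if $n$ and $m$ are fixed and $q$ tends to infinity through the prime powers, there are SD codes over $GF(q)$ with $r=(1-o(1))\,q/\chi$.
\end{theo}

\begin{IEEEproof}
By~(\ref{SDcond}), at most $A(n,4,m+1)$ of the $r\binom n{m+1}$ pairs $(i,S)$ have any given direction. This proves the bound.

For the converse we use Pippenger's theorem~\cite{ps}: for fixed $N$, an $N$-uniform hypergraph in which every vertex has degree $(1+o(1))D$, where $D\to\infty$, and any two vertices lie in $o(D)$ common edges, has a matching that covers all but a fraction $o(1)$ of the vertices.

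Let $N=\binom n{m+1}$. For large $q$, choose distinct $x_1,\ldots,x_n\in GF(q)$ such that the $N$ sums $\sigma_S=\sum_{j\in S}x_j$ are distinct. This only requires avoiding a bounded number of hyperplanes. Let $H$ be the Vandermonde matrix in~(\ref{HG}). Define the vector $c^S$, supported on $S$, by
\begin{equation}
\label{partial}
\prod_{j\in S}\frac1{X-x_j}=\sum_{j\in S}\frac{c_j^S}{X-x_j}.
\end{equation}
Expanding in powers of $1/X$ shows that $\sum_jc_j^Sx_j^l$ equals $0$ for $0\leq l<m$, equals $1$ for $l=m$, and equals $\sigma_S$ for $l=m+1$. For $\beta\in GF(q)$ and $\gamma\in GF(q)^*$, let $G_{\beta,\gamma}$ have $j$th column $(x_j^m,\ \beta x_j^m+\gamma x_j^{m+1})^T$. A row with matrices $H$ and $G_{\beta,\gamma}$ has directions of slope $\beta+\gamma\sigma_S$.

Fix an optimal constant-weight code, viewed as a family of $(m+1)$-sets. For each $P\in GF(q)$ independently, let $\mathcal D_P$ be its image under a uniformly random permutation of the $n$ coordinates. Each $S$ belongs to $\mathcal D_P$ with probability $1/\chi$. Form a hypergraph whose vertices are the $qN/\chi$ pairs $(S,P)$ with $S\in\mathcal D_P$. Its edges are those sets
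\[
\{(S,\ \beta+\gamma\sigma_S):\ |S|=m+1\},\qquad \gamma\neq0,
\]
that consist entirely of vertices. Two vertices lie in at most one common edge.

For any pair $(S,P)$, count the $\gamma\neq0$ such that $S'\in\mathcal D_{P+\gamma(\sigma_{S'}-\sigma_S)}$ for all $S'\neq S$. If $(S,P)$ is a vertex, this count is its degree. The expected count is $D=(q-1)\chi^{1-N}$, and changing one of the $q$ permutations changes the count by at most $N$. By the bounded differences inequality~\cite{mcd}, the count differs from $D$ by more than $q^{2/3}$ with probability at most $2\exp(-2q^{1/3}/N^2)$. There are only $qN$ pairs, so for some choice of the permutations all degrees are $(1+o(1))D$.

Pippenger's theorem now gives $(1-o(1))q/\chi$ disjoint edges. Use one row, with matrices $H$ and $G_{\beta,\gamma}$, for each of them. Suppose that two different pairs $(i,S)$ and $(j,S')$ have the same slope $P$. Then $S\neq S'$, because the edges are disjoint. Both sets lie in $\mathcal D_P$, so $|S\cap S'|<m$. By Lemma~\ref{ldir} the code is SD.
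\end{IEEEproof}

\begin{ex}
We have $\chi=n-m$ exactly when a Steiner system $S(m,m+1,n)$ exists. For RAID~6, where $m=2$, this happens when $n\equiv1,3\pmod 6$. With $n=7$ disks, the largest SD codes thus have $(1+o(1))q/5$ rows, while the codes of~\cite{bpsy} have fewer than $q/7$.
\end{ex}

We turn to PMDS codes, beginning with the codes of Section~\ref{secconstr}.

\begin{theo}
\label{thconstr}
Let $d\geq n$ divide one of $q-1$, $q$, $q+1$, and let $rd\leq q+1$. Then $\C(r,n,m;d)$ is PMDS. In particular, PMDS codes exist over $GF(2^w)$ for every $w\geq\lceil\log_2r\rceil+\lceil\log_2n\rceil$, and hence over a binary field of size less than $4rn$.
\end{theo}

\begin{IEEEproof}
The vector $c^S$ defined by~(\ref{partial}) lies in $\ker H_i$. Since the $\omega-x_j$ are units, we may substitute $X=\omega$ in~(\ref{partial}). This gives
\[
G_ic^S=\gamma_i\prod_{j\in S}(\omega-x_j)^{-1}.
\]
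This element is a unit, and $\delta_i(S)$ is its class in $\Gamma$. If $|S\cap S'|=m$, then $\delta_i(S)\neq\delta_i(S')$, because the $\omega-x_j$ have distinct classes. The products $\prod_{j\in S}(\omega-x_j)^{-1}$ all lie in one coset of $\Gamma_0$, and the $\gamma_i$ lie in distinct cosets. So different rows have disjoint sets of directions, and Lemma~\ref{ldir} applies. For the last statement, take $d=2^{\lceil\log_2n\rceil}$.
\end{IEEEproof}

By Theorem~\ref{thSD} and~(\ref{chi}), even an SD code needs $q\geq r(n+2)/2-1>rn/2$. So the value $w=\lceil\log_2r\rceil+\lceil\log_2n\rceil$ is always within two bits of the smallest possible one, and it is the smallest when $r$ and $n$ are powers of two. For $r=n=16$ and $m=2$, for instance, we obtain $GF(2^8)$, where the PMDS construction of~\cite{bpsy} needs $GF(2^{10})$.

\begin{theo}
\label{thPMDS}
Let $q$ be a power of a prime $p$. Assume that $p\geq5$, or that $p=3$ and $n\geq\frac72\min(m,n-m-2)$. Then every PMDS code over $GF(q)$ satisfies
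\[
rn\leq q+1 .
\]
If moreover $n$ divides $q-1$, $q$ or $q+1$, then a PMDS code over $GF(q)$ exists if and only if this inequality holds.
\end{theo}

\begin{IEEEproof}
The code corrects $m+2$ erasures in any one row, so each pair $H_i,G_i$ satisfies the hypotheses of Theorem~\ref{thdir}. Each row therefore has at least $n$ directions. By Lemma~\ref{ldir}, the $r$ sets of directions are disjoint subsets of a line with $q+1$ points. The converse is Theorem~\ref{thconstr} with $d=n$.
\end{IEEEproof}

\begin{cor}
\label{corPMDS}
The smallest field of characteristic at least five that carries a PMDS code of $r\times n$ arrays has size $(1+o(1))rn$ as $rn\to\infty$, uniformly in $r$, $n$ and $m$. If $m=o(n)$, the same holds for the smallest field of any characteristic.
\end{cor}

\begin{IEEEproof}
The lower bounds follow from Theorem~\ref{thPMDS}, and from Theorem~\ref{thSD} with~(\ref{chi}). For the upper bound, let $\psi(x;b,1)$ be the sum of the von Mangoldt function over the integers up to $x$ that are congruent to $1$ modulo $b$. We use the following consequence of the main theorem of Bombieri, Friedlander and Iwaniec~\cite{bfi}: uniformly for $u\leq\sqrt x$,
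\[
\sum_{u\leq b<2u}\Big|\psi(x;b,1)-\frac{x}{\phi(b)}\Big|=o(x).
\]
Fix $0<\varepsilon<1$, and put $u=\min(r,n)$ and $x=(1+\varepsilon)rn+1$. The sum of $1/\phi(b)$ over $u\leq b\leq(1+\varepsilon)u$ is at least $\varepsilon/2$. So the sum of $\psi((1+\varepsilon)x;b,1)-\psi(x;b,1)$ over these $b$ is at least $\varepsilon^2x/2-o(x)$. Proper prime powers contribute only $x^{1/2+o(1)}$ to it. Hence, for large $rn$, there is a prime $q$ with $x<q\leq(1+\varepsilon)x$ and $q\equiv1\pmod b$ for one of these $b$. Then $b\geq\min(r,n)$ and $(q-1)/b\geq\max(r,n)$, so Theorem~\ref{thconstr} applies with $d$ equal to one of these two factors.
\end{IEEEproof}

Some restriction on the characteristic is necessary in Theorem~\ref{thPMDS}.

\begin{ex}
Let $m=1$, let $n\geq4$ be a power of two, and let $q>n$ be a power of $n$. Let $\gamma_1,\ldots,\gamma_r$ represent the $r=(q-1)/(n-1)$ cosets of $GF(n)^*$ in $GF(q)^*$. Take $H_i=(1\ \cdots\ 1)$, and let $G_i$ have the columns $(x,\gamma_ix^2)^T$, $x\in GF(n)$. In row $i$, the pair $\{x,x'\}$ has slope $\gamma_i(x+x')\in\gamma_iGF(n)^*$. By Lemma~\ref{ldir} the code is PMDS, and $rn=q-1+r>q+1$. By Theorem~\ref{thSD} and~(\ref{chi}), no larger $r$ is possible.
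\end{ex}

\section{Conclusion}

In characteristic at least five, a PMDS code with two global parities has length at most $q+1$, and this length is attained for every $m$ when $n$ divides $q+1$. Binary fields of linear size always suffice. For SD codes, the number of rows is governed asymptotically by constant-weight codes; the codes that attain this limit come from a probabilistic argument and are not explicit.

We have not determined the sharp PMDS bound in characteristic two for general $m$, or in characteristic three outside the range of Theorem~\ref{thPMDS}. In those cases we prove only $q+1\geq r\chi\geq r\max(n-m,m+2)$.

We close with the related work on which the arguments draw. Confining each row to a coset is the idea of~\cite{ggy} and~\cite{bk}, where the case $d\mid q-1$ of Theorem~\ref{thconstr} is proved. Additive subgroups were used for $m=1$ in~\cite{ghjy}, and Cauchy matrices were used for three global parities in~\cite{ggy}. Labelling a subset by the sum of its elements in a group goes back to Graham and Sloane~\cite{gs}. For $m=1$, Theorem~\ref{thdir} is the theorem of Bichara and Korchm\'aros~\cite{bik} that nontrivial hyperfocused arcs exist only in characteristic two, and our last example is built from a standard arc of this kind~\cite{cho}.

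Theorem~\ref{thdir} contains the MDS conjecture in characteristic at least five. Indeed, if $M$ stays MDS after its last two unit vectors are appended as columns, then two directions are unused, and so $n+2\leq q+1$. This consequence is not new. Ball~\cite{ball} proved the conjecture over prime fields, and his method was developed through inclusion matrices in~\cite{chow} and~\cite{fan}. Recent preprints give proofs in characteristic two~\cite{ch}, in characteristic at least five~\cite{mds5}, and in all characteristics~\cite{mds}. For $e\in\{0,1\}^n$, relation~(b) of Lemma~\ref{lres} is an analogue of the relations that Ball derived from Segre's lemma of tangents. The modular homology of~\cite{ms} is also cited in~\cite{mds5}, and we claim no priority for its use in this area. The MDS conjecture compares the length of one row with the size of the whole field. The bound on PMDS codes needs the comparison with an arbitrary set of directions, however small a part of the field it occupies, and this is what Theorem~\ref{thdir} adds.

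\end{document}
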